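# Equality of the stiffness exponents of random-field Ising magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stiffness exponent of the random-field Ising magnet can be defined through the finite-size correction to the ground-state energy ($\theta_E$), through domain walls ($\theta_{\rm dw}$), or through droplets ($\theta_B$). For Gaussian fields at zero temperature we prove that the correction is never positive and that $\theta_E\le\theta_{\rm dw}\le\theta_B$, in every dimension $d\ge2$ and at every disorder strength. If the critical magnetization and correlation length follow power laws in a uniform field, with exponents $\delta$ and $\nu_H$, then all three exponents lie between $d(\delta-1)/(2\delta)$ and $d-(\delta+1)/(\delta\nu_H)$. If the susceptibility also obeys ordinary finite-size scaling, all three equal the upper value, which is the modified hyperscaling law. Mean-field exponents give $\theta=2$ in $d=6$ and $7/3\le\theta\le3$ in $d=7$.

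## I. Introduction

The random-field Ising magnet (RFIM) orders at weak disorder in $d\ge3$ dimensions [1]. Its phase transition is believed to be governed by a zero-temperature fixed point [2,3]. There the energy scale at length $L$ grows like $L^\theta$, and the *stiffness exponent* $\theta$ is expected to obey the modified hyperscaling law

$$\theta=d-(2-\alpha)/\nu .\tag{1}$$

Ground-state (GS) calculations give access to $\theta$ in several ways. Middleton and Fisher [4] measured it from domain walls. Ahrens and Hartmann [5] extended such measurements up to $d=7$, and compared them with droplet energies and with the finite-size correction to the GS energy. They found the estimates compatible with each other and with Eq. (1) below the upper critical dimension $d_u=6$, and incompatible above it. They also noticed that the correction exponent is close to $\gamma/\nu$ in all dimensions. For spin glasses, a link between energy corrections and domain walls had been proposed and tested in Refs. [6,7].

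The most precise values known to us are $\theta=1.487(1)$, $1.839(3)$ and $2.00(2)$ for $d=3,4,5$ [8]. They are inferred from correlation functions through $\theta=2+\eta-\bar\eta$, so their identification with excitation energies is a scaling hypothesis. In the ordered phase, a correction of order $L^{d/2}$ was derived by Lucibello et al. [9], with the replica method. On the rigorous side, Aizenman and Peled [10], building on Ref. [11], related the stiffness of a shell to the set of spins that respond to the boundary. We know of no proof that compares the three exponents.

The purpose of this work is to give one. We first prove inequalities that hold for finite systems without any scaling assumption. We then show that the equality of the three exponents, and their hyperscaling value, follow from hypotheses on the response to a uniform field alone. These hypotheses are standard, but we do not prove them.

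The model consists of spins $S_i=\pm1$ on a hypercubic lattice in $d\ge2$ dimensions, with Hamiltonian

$$\mathcal H=-J\sum_{\langle i,j\rangle}S_iS_j-\sum_i f_iS_i,\qquad f_i=H+h\varepsilon_i .\tag{2}$$

Here $J,h>0$, the $\varepsilon_i$ are independent standard Gaussians, and $H$ is a uniform field. The temperature is zero, and $\langle\cdot\rangle$ denotes the disorder average.

Section II collects properties of ground states. Section III defines the excitations and states the hypotheses. Section IV contains the main theorem and its proof, and Sec. V compares it with published data.

## II. Ground states

We write $W=-\mathcal H$ and $G=\max_S W$, so that $G$ is minus the GS energy. Let $\vee$ and $\wedge$ be the sitewise maximum and minimum, and let $|i|$ be the maximum norm. Constants $c,C>0$ do not depend on the system size.

A check of each term shows that $W$ is *supermodular*:

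$$W(S\vee S',f\vee f')+W(S\wedge S',f\wedge f')\ge W(S,f)+W(S',f').\tag{3}$$

This has two standard consequences [12]. First, $G$ is supermodular as a function of the fields and of any frozen spins. Second, the GS, which is almost surely unique, is nondecreasing in the fields and in the frozen spins.

For the torus of side $L\ge3$, put

$$\phi_L(H)=\langle G\rangle/L^d,\qquad \chi_L=\phi_L'' .$$

The function $\phi_L$ is even and convex, $\phi_L'$ is the mean magnetization, and $\chi_L$ is the susceptibility. The thermodynamic limit $\phi=\lim\phi_L$ exists by the usual argument of cutting boundary bonds. Its right derivative is the bulk magnetization $M(H)$.

Let $g_s$ be the centered Gaussian density of width $s$. The spatial mean of the fields has density $g_s(\cdot-H)$ with $s=hL^{-d/2}$, and it is independent of the deviations from that mean. Averaging over the deviations first gives a convex function of the mean, with slope in $[-1,1]$. Hence $\phi_L$ is smooth, and

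$$\chi_L(H)=\int g_s(u-H)\,\kappa_L(du)\le\sqrt{2/\pi}\;L^{d/2}/h ,\tag{4}$$

where $\kappa_L$ is a positive measure of mass at most 2.

Next, freeze the surface $|i|=r$ of the cube $|i|\le r$ to $\pm$, and let $m_r^\pm(H)$ be the mean central spin. Then $\rho_r(H)=(m_r^+-m_r^-)/2$ is the probability that this spin responds to the boundary. Monotonicity gives $m_r^-\le\phi_L'\le m_r^+$ for $L>2r$. Integrate over a short interval to the right of $H$, let $L\to\infty$, and shrink the interval. As $m_r^\pm$ are continuous, this yields

$$m_r^-(H)\le M(H)\le m_r^+(H)\le M(H)+2\rho_r(H).\tag{5}$$

## III. Domain walls and droplet excitations

Suppose that two disjoint sets of spins are frozen to configurations $a$ and $b$, and let $G(a,b)$ be the maximum of $W$ over the other spins. Following Ref. [4], the *stiffness* of the sample is

$$\Sigma=\tfrac12\left[G(+,+)+G(-,-)-G(+,-)-G(-,+)\right].\tag{6}$$

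It controls the interaction between arbitrary boundary configurations.

**Lemma 1.** If $a\le a'$ and $b\le b'$, then

$$0\le G(a',b')+G(a,b)-G(a',b)-G(a,b')\le2\Sigma .$$

*Proof.* The lower bound is supermodularity. The chains $-\le a\le a'\le+$ and $-\le b\le b'\le+$ split $2\Sigma$ into nine such mixed differences. All are nonnegative, and ours is one of them. ∎

We study three energies, all at $H=0$.

- **Domain walls.** Take a slab whose two frozen faces are a distance $\ell$ apart, with each transverse period equal to $2\ell$ or $4\ell$. Let $\Sigma_{\rm dw}(\ell)$ be the largest value of $\langle\Sigma\rangle$ among these finitely many shapes.
- **Droplets.** Take the shell $\ell\le|i|\le3\ell$ with its inner and outer surfaces frozen, and put $\Sigma_B(\ell)=\langle\Sigma\rangle$. By symmetry, this is the mean energy needed to reverse the core while the outer boundary is kept. It is a symmetrized version of the bulk-induced droplet of Ref. [5].
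- **Finite-size correction.** Put $\Delta(L)=L^d[\phi_L(0)-\phi(0)]$. The mean GS energy of the torus is then $L^de_\infty-\Delta(L)$, where $e_\infty=-\phi(0)$.

The *exponent* of a quantity $X(L)$ means $\limsup\ln X(L)/\ln L$ along powers of two. The exponents of $\Sigma_{\rm dw}$, $\Sigma_B$ and $\Delta$ are $\theta_{\rm dw}$, $\theta_B$ and $\theta_E$.

We also need three susceptibility exponents. Let $y_0$ be the exponent of $\chi_L(0)$, and $y$ that of the peak height $\sup_H\chi_L(H)$. For the cube of radius $3\ell$ with surface frozen to $\pm$, let $\mu_\pm(H)$ be the mean magnetization per site of the core $|i|\le\ell$. Let $y_+$ be the exponent of $\chi^+_\ell=\sup_H\mu_+'(H)$.

Both $y$ and $y_+$ are nonnegative. Indeed, a spin with $|f_i|>2dJ$ follows its field, so the magnetization changes by a fixed amount over a fixed range of $H$.

At the critical disorder $h=h_c$, one expects the following behavior as $H\downarrow0$.

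**(A1)** $M(H)=H^{1/\delta+o(1)}$ with $1<\delta<\infty$.

**(A2)** $\rho_r(H)\le Ce^{-r/\xi(H)}$ for all $r$, with $C$ independent of $H$ and $\xi(H)\le H^{-\nu_H+o(1)}$, where $\nu_H>0$.

Both allow logarithmic corrections. We define

$$\Theta=d-\frac{\delta+1}{\delta\,\nu_H}.\tag{7}$$

The usual relations $2-\alpha=\beta(\delta+1)$ and $\nu_H=\nu/(\beta\delta)$, neither of which involves $d$, turn $\Theta$ into the right-hand side of Eq. (1). They are not used in the proofs.

## IV. Results

**Theorem.**

(a) For all $J,h>0$ and $L\ge3$,

$$\Delta(L)\ge\sqrt{\pi/8}\;h\,M(0)^2L^{d/2}\ge0 .\tag{8}$$

Moreover,

$$\theta_E\le\theta_{\rm dw}\le\theta_B,\qquad y_0\le\max(\theta_E,0).$$

(b) Under (A1),

$$\theta_E\ge\frac{d(\delta-1)}{2\delta},\qquad \theta_E\ge d-y\,\frac{\delta+1}{\delta-1},\qquad \theta_B\ge d-y_+\,\frac{\delta+1}{\delta-1}.$$

(c) Under (A1) and (A2), $\theta_B\le\Theta$.

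**Corollary.** Assume (A1) and (A2). If

$$y\le\frac{\delta-1}{\delta\,\nu_H},\tag{9}$$

or if $\nu_H=2/d$, then

$$\theta_E=\theta_{\rm dw}=\theta_B=\Theta .$$

If (9) holds with $y_+$ in place of $y$, then $\theta_B=\Theta$.

The corollary follows because, in each case, one of the lower bounds in (b) reaches $\Theta$. Condition (9) is one half of ordinary finite-size scaling, $y=\gamma/\nu$. It says that the susceptibility peak grows no faster than the bulk ratio $M(H)/H$ at $H=L^{-1/\nu_H}$.

The rest of this section proves the theorem.

### A. Domain walls

We first show that the domain-wall energy bounds the finite-size correction.

**Proposition 2.** For even $L\ge4$,

$$\phi_L(0)-\phi_{2L}(0)\le4d\,L^{-d}\,\Sigma_{\rm dw}(L/2).\tag{10}$$

*Proof.* Put $\ell=L/2$, and fix a cross-section of area $A$ whose periods are $L$ or $2L$. A torus of length $n\ell$ is a ring of $n$ slabs joined along $n$ layers.

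Let $a_k$ be the configuration of layer $k$, and let $w_k(a_k)$ be the part of $W$ inside that layer. Let $G_k(a_k,a_{k+1})$ be the maximum of the part of $W$ that involves the interior of slab $k$. Then

$$G=\max_{a_1,\dots,a_n}\sum_k\left[w_k(a_k)+G_k(a_k,a_{k+1})\right].$$

By Lemma 1,

$$G_k(a,b)=G_k(a,-)+G_k(-,b)-G_k(-,-)+I_k(a,b),$$

where $0\le I_k\le2\Sigma_k$ and $\Sigma_k$ is the stiffness of slab $k$. Without the terms $I_k$ the layers decouple, and $G$ becomes

$$\sum_k\Big\{\max_a\big[w_k(a)+G_k(a,-)+G_{k-1}(-,a)\big]-G_k(-,-)\Big\}.$$

For $n\ge2$, slabs $k-1$ and $k$ are distinct and carry independent fields. The mean $K$ of a summand therefore does not depend on $n$, and

$$K\le\langle G\rangle/n\le K+2\Sigma_{\rm dw}(\ell).$$

Passing from $n=2$ to $n=4$ thus changes $\langle G\rangle$ per spin by at most $2\Sigma_{\rm dw}(\ell)/(\ell A)\le4\Sigma_{\rm dw}(\ell)/L^d$. Doubling the $d$ directions one after another gives (10). ∎

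Summing (10) over scales gives

$$\Delta(L)\le4d\sum_{k\ge0}2^{-kd}\,\Sigma_{\rm dw}(2^{k-1}L).\tag{11}$$

Deleting one layer of bonds makes $\Sigma$ vanish, so $\theta_{\rm dw}\le d-1$. For any $\lambda$ with $\theta_{\rm dw}<\lambda<d$, the series is therefore $O(L^\lambda)$. Hence $\theta_E\le\theta_{\rm dw}$.

Next we build a domain wall out of droplets. The shells in this construction overlap, and supermodularity ensures that the overlap costs nothing.

**Proposition 3.** For $\ell\ge16$ a power of two,

$$\Sigma_{\rm dw}(\ell)\le16^{d-1}\,\Sigma_B(\ell/8).\tag{12}$$

*Proof.* Put $r=\ell/8$. Cover the middle layer $Z$ of the slab by at most $16^{d-1}$ cubes of radius $r$ centered on $Z$, which we call cores. The concentric cubes of radius $3r$ neither touch the faces nor wrap around. Let $\Sigma_k$ be the stiffness of the shell around core $k$.

Let $S^+\ge S^-$ be the ground states of the slab for the boundary conditions $++$ and $--$. Define $U_k$ to equal $S^+$ on core $k$, to equal $S^-$ at distance at least $3r$ from its center, and to be optimal in between. Define $U_k'$ in the same way with $S^+$ and $S^-$ exchanged.

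The configurations $S^\pm$ are themselves optimal in the shell, given their values on its surfaces. Lemma 1 therefore gives

$$W(S^+)+W(S^-)-W(U_k)-W(U_k')\le2\Sigma_k .$$

Since $U_k'$ obeys the boundary condition $++$, we have $W(U_k')\le W(S^+)$. Hence $D(U_k)\le2\Sigma_k$, where $D(U)=W(S^-)-W(U)$.

On configurations with boundary condition $--$, the function $D$ is nonnegative. By (3) it is then subadditive:

$$D(U\vee V)\le D(U)+D(V)-D(U\wedge V)\le D(U)+D(V).$$

So $U=\bigvee_kU_k$ satisfies $D(U)\le2\sum_k\Sigma_k$. Monotonicity gives $U_k\le S^+$, and the cores cover $Z$. Thus $U=S^+$ on $Z$.

Now exchange the parts of $U$ and $S^+$ to the left of $Z$. This preserves the sum of the two values of $W$, and it produces configurations with boundary conditions $+-$ and $-+$. Therefore

$$G(+,-)+G(-,+)\ge W(S^+)+W(U)\ge G(+,+)+G(-,-)-2\sum_k\Sigma_k .$$

This says that $\Sigma\le\sum_k\Sigma_k$ in each sample. Averaging gives (12). ∎

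Hence $\theta_{\rm dw}\le\theta_B$. The same proof bounds the stiffness of the cubic samples used in Refs. [4,5].

### B. Droplets

For an upper bound, we switch on a weak field that screens the two surfaces of the shell from each other, and we estimate the cost of doing so.

**Proposition 4.** For even $\ell$, $r=\ell/2$ and any $H>0$,

$$\Sigma_B(\ell)\le(5\ell+1)^dH\left[M(H)+2\rho_r(H)\right]+4dJ(4\ell+1)^{d-1}\rho_r(H).\tag{13}$$

*Proof.* Add a field $t\in[0,H]$ on the set $B=\{3\ell/2\le|i|\le5\ell/2\}$. Let $\Sigma(t)$ be the resulting stiffness, and let $S^{++},S^{+-},S^{-+},S^{--}$ be the four ground states. For almost every $t$,

$$\Sigma'(t)=\tfrac12\sum_{i\in B}\left(S_i^{++}+S_i^{--}-S_i^{+-}-S_i^{-+}\right).$$

The two mixed states lie between $S^{--}$ and $S^{++}$, so

$$|\Sigma'(t)|\le\tfrac12\sum_{i\in B}\left(S_i^{++}-S_i^{--}\right).$$

For $i\in B$, the interior of the cube of radius $r$ around $i$ consists of free spins, and the added field there lies in $[-H,H]$. By monotonicity,

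$$\langle S_i^{++}\rangle\le m_r^+(H),\qquad\langle S_i^{--}\rangle\ge m_r^-(-H)=-m_r^+(H).$$

Together with (5), this bounds $\langle\Sigma(0)-\Sigma(H)\rangle$ by the first term of (13).

To bound $\Sigma(H)$ we use the inequality of Ref. [10], Theorem 3.1, whose proof is short. Exchange $S^{++}$ and $S^{--}$ on $|i|\le2\ell$. This gives trial states for the two mixed boundary conditions, so

$$2\Sigma(H)\le J\sum_{|i|=2\ell,\ |j|=2\ell+1}\left(S_i^{++}-S_i^{--}\right)\left(S_j^{++}-S_j^{--}\right),$$

where the sum runs over $2d(4\ell+1)^{d-1}$ bonds.

For $|i|=2\ell$, the interior of the cube of radius $r$ around $i$ lies in $B$, where the added field equals $H$. Hence $S_i^{++}\ne S_i^{--}$ with probability at most $\rho_r(H)$. Each product is at most 4, which gives the second term of (13). ∎

To prove part (c), choose $H=\ell^{-1/\nu'}$ with $\nu'>\nu_H$. By (A2), $\rho_r(H)$ decays faster than any power of $\ell$. By (A1), Eq. (13) then gives $\theta_B\le d-(1+1/\delta)/\nu'$. Let $\nu'\downarrow\nu_H$.

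For a lower bound we apply a field to the core instead, as in Refs. [10,11].

**Proposition 5.** With $\mu=\mu_+(0)$ and $n=(2\ell+1)^d$,

$$\Sigma_B(\ell)\ge n\mu^2/\chi_\ell^+ ,\qquad\mu\ge M(H)-\chi^+_\ell H\quad(H>0).\tag{14}$$

*Proof.* The torus comparison that led to (5) also gives $\mu_+(H)\ge M(H)$. This implies the second inequality. Monotonicity and symmetry give $\mu\ge0$.

For the first inequality, take the cube of radius $3\ell$ with surface $q=\pm$, and add a field $t\ge0$ on the core only. The maximum of $W$ is

$$F_q(t)=\max_a\,[w_t(a)+G(a,q)].$$

Here $a$ is the core configuration, $w_t$ contains the terms inside the core, and $G(a,q)$ belongs to the shell.

By Lemma 1, the differences $G(a,+)-G(a,-)$ lie in an interval of length $2\Sigma$ that does not depend on $t$. So does $F_+(t)-F_-(t)$.

On the other hand, monotonicity and the symmetry $\mu_-(t)=-\mu_+(-t)$ give

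$$\frac{d}{dt}\langle F_+-F_-\rangle\ge n\,[\mu_+(0)-\mu_-(t)]\ge n\,(2\mu-\chi_\ell^+t).$$

Integrating up to $t=2\mu/\chi_\ell^+$ gives $2\Sigma_B\ge2n\mu^2/\chi_\ell^+$. ∎

Assume (A1), and fix $\zeta$ with $1/\delta<\zeta<1$. Then

$$M(H)\ge cH^\zeta\qquad(0<H\le1).\tag{15}$$

Let $X=\ell^{y'}$ with $y'>y_+$, so that $\chi_\ell^+\le X$ for large $\ell$. Taking for $H$ a small multiple of $X^{-1/(1-\zeta)}$ in (14) gives $\mu\ge cX^{-\zeta/(1-\zeta)}$. Hence

$$\Sigma_B(\ell)\ge c\,\ell^dX^{-(1+\zeta)/(1-\zeta)} .$$

Letting $\zeta\downarrow1/\delta$ and $y'\downarrow y_+$ proves the third bound in part (b).

### C. Scaling of the ground-state energy

We now compare a torus with a larger torus that covers it. The comparison combines a zero-temperature form of Ruozzi's inequality for graph covers [13] with the Gaussian interpolation underlying Slepian's inequality [14]. Besides the sign of the correction, it yields a differential inequality in $H$.

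**Proposition 6.** For integers $L\ge3$ and $k\ge2$, let $R=\phi_L-\phi_{kL}$ and $N=(kL)^d$. For every $H$,

$$R(H)\ge0,\qquad\chi_{kL}(H)-\chi_L(H)\le N R(H)/h^2 .\tag{16}$$

*Proof.* Let $\pi$ be reduction modulo $L$, which maps the large torus onto the small one. On the large torus define

$$f_i^t=H+h\sqrt t\,\varepsilon_{\pi(i)}+h\sqrt{1-t}\,\varepsilon_i',\qquad0\le t\le1,$$

with independent standard Gaussians $\varepsilon$ and $\varepsilon'$.

At $t=0$ we have $\langle G\rangle=N\phi_{kL}(H)$. At $t=1$ the field is $L$-periodic. By (3), the maximizers of $W$ are closed under $\vee$, so there is a greatest one. It is invariant under translations by $L$, and hence it is the lift of a configuration on the small torus. Therefore $\langle G\rangle=N\phi_L(H)$ at $t=1$, and

$$NR=\langle G(f^1)\rangle-\langle G(f^0)\rangle .$$

Let $G_\tau$ be the convolution of $G(f)$ with an isotropic Gaussian of width $\tau$. It is smooth and supermodular, it has bounded derivatives, and it tends to $G$ uniformly as $\tau\to0$. Let $R_\tau$ be the corresponding version of $R$.

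The variances of $f^t$ do not depend on $t$. Distinct sites have covariance $h^2t$ if they have the same image under $\pi$, and zero otherwise. Gaussian integration by parts gives

$$NR_\tau(H)=\int_0^1\langle Q(f^t)\rangle\,dt,\qquad Q=\frac{h^2}{2}\sum_{i\ne j,\ \pi(i)=\pi(j)}\frac{\partial^2G_\tau}{\partial f_i\,\partial f_j}.$$

Supermodularity gives $Q\ge0$, so $R\ge0$.

The constant vector is an eigenvector of the covariance matrix of $f^t$, with eigenvalue $h^2(1-t+tk^d)$. The spatial mean of $f^t$ is therefore independent of the deviations from it, and has variance

$$s_t^2=h^2(1-t+tk^d)/N\ge h^2/N .$$

Consequently

$$\langle Q(f^t)\rangle=\int q_t(u)\,g_{s_t}(u-H)\,du,$$

with a bounded function $q_t\ge0$ that does not depend on $H$.

Since $g_s''\ge-g_s/s^2$, we obtain $R_\tau''\ge-NR_\tau/h^2$. This passes to the uniform limit $\tau\to0$ in the sense of distributions. It then holds pointwise because $R$ is smooth. Finally, $R''=\chi_L-\chi_{kL}$. ∎

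Letting $k\to\infty$ shows that $\phi_L(H)\ge\phi(H)$ for all $H$. Taking $k=2$ and $H=0$ then gives

$$\chi_{2L}(0)-\chi_L(0)\le2^d\Delta(L)/h^2 .\tag{17}$$

If $\Delta(L)=O(L^\lambda)$ with $\lambda>0$, summation over scales gives $\chi_L(0)=O(L^\lambda)$. This proves $y_0\le\max(\theta_E,0)$.

Next we use that the smooth function $\phi_L$ lies above the singular function $\phi$. Since $\phi_L'(0)=0$,

$$\phi_L(0)\ge\phi_L(H)-\tfrac12H^2\max_{[0,H]}\chi_L\ge\phi(H)-\tfrac12H^2\max_{[0,H]}\chi_L .$$

Subtracting $\phi(0)$, we obtain for every $H>0$

$$\Delta(L)\ge L^d\Big[\int_0^HM(u)\,du-\tfrac12H^2\max_{[0,H]}\chi_L\Big].\tag{18}$$

The remaining claims follow from three choices of $H$.

*Proof of Eq. (8).* Let $X$ be the upper bound in (4). If $M(0)>0$, take $H=M(0)/X$ and use $M(u)\ge M(0)$. Then (18) gives $\Delta(L)\ge L^dM(0)^2/(2X)$, which is (8). If $M(0)=0$, the claim is $\phi_L\ge\phi$. This completes part (a).

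*Second bound in (b).* Let $X=L^{y'}$ with $y'>y$, and take for $H$ a small multiple of $X^{-1/(1-\zeta)}$. For large $L$, Eqs. (15) and (18) give

$$\Delta(L)\ge c\,L^dX^{-(1+\zeta)/(1-\zeta)} .$$

Let $\zeta\downarrow1/\delta$ and $y'\downarrow y$.

*First bound in (b).* Fix $\lambda>\max(\theta_E,0)$. Then $\Delta(L)$ and $\chi_L(0)$ are both $O(L^\lambda)$. Put $s=hL^{-d/2}$ and $H_L=s/\ln L$, and let $0\le H\le H_L$.

For $|u|\le s\ln L$ we have

$$g_s(u-H)\le g_s(u)\,e^{uH/s^2}\le e\,g_s(u).$$

For $|u|>s\ln L$ we have

$$g_s(u-H)\le s^{-1}e^{-(\ln L-1)^2/2},$$

which tends to zero. By (4), it follows that $\chi_L(H)\le e\chi_L(0)+o(1)=O(L^\lambda)$ throughout $[0,H_L]$.

Now apply (18) at $H_L$. Since $L^dH_L^2=h^2/(\ln L)^2$, we find

$$c\,L^{d(1-\zeta)/2}(\ln L)^{-1-\zeta}\le\Delta(L)+CL^\lambda=O(L^\lambda).$$

Thus $\lambda\ge d(1-\zeta)/2$, and therefore $\max(\theta_E,0)\ge d(\delta-1)/(2\delta)$. The right-hand side is positive, so the bound holds for $\theta_E$ itself. This completes the proof of the theorem. ∎

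## V. Conclusion and discussion

Under the two bulk hypotheses (A1) and (A2), we have shown that

$$\frac{d(\delta-1)}{2\delta}\le\theta_E\le\theta_{\rm dw}\le\theta_B\le d-\frac{\delta+1}{\delta\nu_H}.\tag{19}$$

The two middle inequalities need no hypothesis. Comparing the outer terms gives $\nu_H\ge2/d$, so the mean-field value $\nu_H=1/3$ is possible only for $d\ge6$.

Table I evaluates the bounds. For $d\le5$ we insert the published values of $\eta$ and $\bar\eta$ [8] into the standard relations

$$\delta=\frac{d+\bar\eta-2\eta}{d-4+\bar\eta},\qquad\frac1{\nu_H}=\frac{d+\bar\eta-2\eta}{2},$$

which give $\Theta=2+\eta-\bar\eta$. For $d\ge6$ we use $\delta=3$ and $\nu_H=1/3$.

| $d$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| Lower bound in (19) | 1.486 | 1.82 | 1.97 | 2 | 7/3 |
| Upper bound $\Theta$ | 1.487(1) | 1.839(3) | 2.00(2) | 2 | 3 |
| $\theta_E$, Ref. [5] | 1.49(3) | 1.81(6) | 2.03(2) | 2.42(2) | 2.42(2) |
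| $\theta_{\rm dw}$, Ref. [5] | 1.44(2) | 1.75(2) | 2.15(1) | 2.60(2) | 3.5(1) |

*Table I. The bounds (19), evaluated with exponents from the literature, and the direct estimates of Ref. [5]. The lower bounds are central values.*

**Below six dimensions.** With these inputs, the three exponents differ by less than $0.002$, $0.02$ and $0.04$ in $d=3,4,5$. Under (9) they coincide, so the precise values of Ref. [8] are also the exponents of the excitation energies. Equation (17) explains one side of the observed agreement between $\theta_E$ and $\gamma/\nu$. Exact agreement would require $\bar\eta=2\eta$, the case of equality in the Schwartz–Soffer bound [15].

**In six dimensions.** The window closes, and $\theta_E=\theta_{\rm dw}=\theta_B=2$ without any finite-size scaling assumption.

**Above six dimensions.** Simulations of periodic systems support $\chi_L\sim L^{d/3}$ [16], so (9) is not expected to hold. The window is $d/3\le\theta\le d-4$. The modified relation proposed in Ref. [5], with $\nu$ replaced by $\nu d_u/d$, evaluates to $d/3$. In $d=7$ this is $7/3$, rather than the value $3.5$ stated there. If the susceptibility with fixed boundaries has the mean-field exponent $y_+=2$, the corollary gives $\theta_B=d-4$. The familiar bound $\theta\le d/2$ [3] then fails for these droplets when $d>8$.

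The domain-wall estimates of Ref. [5] for $d=5,6,7$ exceed the upper bound, which also applies to their cubic geometry. If the bulk exponents used above are correct, those estimates are effective exponents of small systems.

The sign of the correction is also informative. A domain wall forced by the periodic boundaries, the mechanism suggested in Refs. [5,6], would raise the energy. In the RFIM, periodicity never raises the mean energy above its bulk value. By (8), it lowers it by an amount at least of order $L^{d/2}$ throughout the ordered phase, in line with Ref. [9].

Several questions remain open. Hypotheses (A1), (A2) and (9) are not derived from the Hamiltonian here. For $d>6$ we expect $\theta_E=d/3$, but we have obtained only the lower bound. Finally, the fractal dimensions of the excitations, and droplet energies without symmetrization, are not covered by our inequalities.
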